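\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Img}{Im}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\uhp}{\mathfrak{H}}
\newcommand{\mtd}{\widetilde{m}}

\begin{document}

\title{Modular Mahler Measures in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Laurent polynomials in $n$ variables whose period is a modular form expanded in a Hauptmodul. We show that their Mahler measures are always given by Eisenstein-Kronecker series, and that there are finitely many such periods up to affine equivalence. They occur exactly for $n=2,3,4,5,7,9,13$. For $n\geq 4$ there are exactly $18$, and we give a Landau-Ginzburg potential for each. For five families of level one, we express the Mahler measure at singular moduli in $L$-values of CM newforms.
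\end{abstract}
\maketitle

\section*{Introduction}
Let $f$ be a complex Laurent polynomial in $n$ variables. Its {\em Mahler measure} $m(f)$ is the mean of $\log|f|$ on the unit torus $\mb{T}^n$. For large $c$, the function $m(f-c)$ is governed by the {\em period}
$$\pi_f(t)=\sum_{m\geq 0}\ct(f^m)\,t^m,\qquad t=1/c,$$
where $\ct$ is the constant term.

Villegas \cite{Vi} observed that for certain $f$ in two variables, the period becomes a modular form once $c$ is replaced by a Hauptmodul $c(\tau)$. We call such an $f$ {\em modular} (Definition \ref{D:modular}). In his examples the Mahler measure is an Eisenstein-Kronecker series, so it produces $L$-values at CM points. Bertin \cite{Be} and Samart \cite{Sa} treated examples in three variables. Fei \cite{Fei} asked for more families to which the method applies, and carried it out for $23$ mirrors of Fano $3$-folds, checking case by case that an Eisenstein series appears.

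The aim of this paper is to determine the full range of the method. We may assume that the origin is an interior point of the Newton polytope of $f$, and we then call $f$ {\em convenient}. No other condition is imposed on the polytope, the coefficients or the singularities.

\begin{theorem}\label{T:intro1}
Let $f$ be a convenient Laurent polynomial in $n$ variables, modular of weight $k$ for a Fuchsian group $\Gamma$ and a character $\chi$. Then $k=n-1$, the group $\Gamma$ is arithmetic, and there are no nonzero cusp forms of weight $n+1$ for $(\Gamma,\chi)$. For large $\Img\tau$, the Mahler measure $m(f-c(\tau))$ is the Eisenstein-Kronecker series \eqref{eq:EK} attached to the cusp $\infty$.
\end{theorem}

We call the periods of $f$ and of $\alpha f+\beta$ ($\alpha\in\mb{C}^\times$, $\beta\in\mb{C}$) {\em equivalent}. Our main result is a classification beyond the dimensions in which the method has been used so far.

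\begin{theorem}\label{T:intro2}
A convenient modular Laurent polynomial in $n$ variables exists if and only if
$$n\in\{2,3,4,5,7,9,13\}.$$
Their periods fall into finitely many equivalence classes. For $n=4,5,7,9,13$ the number of classes is $1,10,4,2,1$ respectively. These $18$ classes are represented by the Laurent polynomials with integer coefficients in Table \ref{tab:list}.
\end{theorem}

We classify periods rather than Laurent polynomials, and we do not enumerate the finite lists for $n=2,3$.

The weights greater than $2$ in which $\SL_2(\mb{Z})$ has an Eisenstein series but no cusp form are $4,6,8,10,14$. All five occur. In contrast, the family $V_2$ of \cite{Fei}, which is parametrized by $j$, had to be excluded there.

\begin{theorem}\label{T:intro3}
For $n=3,5,7,9,13$ there is an explicit integral Laurent polynomial $F_n$ in $n$ variables such that
$$m(F_n-j(\tau))=\frac{\pi\Img\tau}{n\,\zeta(n+1)}\sum_{0\neq\lambda\in\mb{Z}+\mb{Z}\tau}\ \sum_{l=1}^{n}\lambda^{-l}\,\overline{\lambda}^{\,l-n-1}.$$
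For $n=3,5,9$ this holds on the whole standard fundamental domain. For $n=7,13$ it holds on the part where $|j(\tau)-1728|\geq 1728$. At maximal orders of class number one, the right side is an explicit combination of a Dedekind zeta value and $L$-values of CM newforms of odd weight at most $n$.
\end{theorem}

The closest earlier results are the following. Doran and Kerr \cite{DK} explained the Eisenstein series in the known examples by comparing the toric symbol of a tempered reflexive polynomial with Beilinson's Eisenstein symbol. They also observed that the relative dualizing sheaf of such a pencil has degree one. Golyshev \cite{Go} classified the modular $D3$ equations attached to Fano $3$-folds. Our proof of Theorem \ref{T:intro1} uses no $K$-theory. It rests on the fact that a torus has only one logarithmic volume form. The constructions for Theorem \ref{T:intro2} realize products of periods as periods. They use the super Catalan numbers \cite{Ge} and a product formula of Bailey \cite{Ba}.

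\subsection*{Organization}
In Section \ref{S:period} we study the local system attached to an arbitrary convenient Laurent polynomial. In Section \ref{S:Eis} we prove Theorem \ref{T:intro1}. In Section \ref{S:class} we show that there are at most $18$ classes with $n\geq 4$, and in Section \ref{S:families} we construct them. Theorem \ref{T:intro3} is proved in Section \ref{S:Lfun}.

\subsection*{Notations and Conventions}
We write $\uhp$ for the upper half plane, $q=e^{2\pi i\tau}$, and $D_x=x\frac{d}{dx}$. The Eisenstein series $E_w$ of level one has constant term $1$. For $\gamma\in\SL_2(\mb{R})$ with bottom row $(m,l)$ we put $\lambda_\gamma=m\tau+l$. We constantly use the Laurent polynomials
$$a(x)=2+x+x^{-1},\qquad b(x)=2-x-x^{-1}.$$
They are nonnegative on the unit circle, and $a+b=4$.

\section{Periods of Laurent Polynomials}\label{S:period}
\subsection{Modular Laurent Polynomials}
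If the Newton polytope of $f$ misses the origin, then $\pi_f=1$. Otherwise the origin lies in the relative interior of a unique face, and the terms outside this face do not contribute to $\ct(f^m)$. Deleting them leaves a convenient polynomial, possibly in fewer variables. In Sections \ref{S:period}--\ref{S:class} we assume that $f$ is convenient and $n\geq1$.

For $|c|>\max_{\mb{T}^n}|f|$, expanding the logarithm gives
\begin{equation}\label{eq:mtd}
m(f-c)=\Re\mtd,\qquad \mtd=\log c-\sum_{m\geq1}\frac{\ct(f^m)}{mc^m},\qquad D_c\mtd=\pi_f(1/c).
\end{equation}

Let $\Gamma\subset\SL_2(\mb{R})$ be a lattice in which the stabilizer $\Gamma_\infty$ of $\infty$ is generated by $-1$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Suppose that the compactified quotient $X_\Gamma$ has genus zero. By a {\em Hauptmodul} we mean an isomorphism $c:X_\Gamma\to\mb{P}^1$ with $c(\tau)=\kappa q^{-1}+O(1)$, $\kappa\neq0$.

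\begin{definition}\label{D:modular}
Let $k\geq1$ be an integer. We say that $f$ is {\em modular of weight $k$} if, for some $\Gamma$ and $c$ as above, the function $u(\tau)=\pi_f(1/c(\tau))$ extends from large $\Img\tau$ to a meromorphic modular form of weight $k$ with a unitary character $\chi$. Thus $u(\gamma\tau)=\chi(\gamma)\lambda_\gamma^k u(\tau)$ for $\gamma\in\Gamma$.
\end{definition}

Note that $\chi(T)=1$ and $\chi(-1)=(-1)^k$. Following \cite{Vi}, we put
\begin{equation}\label{eq:e}
e(\tau)=-u(\tau)\frac{D_qc(\tau)}{c(\tau)}=1+O(q),\qquad\text{so that}\quad D_q\mtd=-e.
\end{equation}
This is a meromorphic form of weight $k+2$ and character $\chi$. The function $\pi_f(1/c)/c$ is the mean of $1/(c-f)$ on $\mb{T}^n$. Hence $\alpha f+\beta$ is again modular, with Hauptmodul $\alpha c+\beta$ and the same $e$.

\subsection{The Logarithmic Volume Form}
Let $U=(\mb{C}^\times)^n$ and $\Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$. Choose a smooth projective variety $Z\supset U$ such that $Z\setminus U$ is a simple normal crossing divisor and $f$ extends to a morphism $Z\to\mb{P}^1$. Write $Z_c$ for the fibres and $Y$ for the reduced fibre over $\infty$.

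The form $\Omega$ has at most simple poles, and they lie on $Y$. Indeed, a polar divisor of $\Omega$ defines a monomial valuation, and a convenient $f$ has a pole at every such valuation. This is the completion theorem of Duistermaat and van der Kallen \cite{DvK}. By \cite{De1}, the $n$-forms with logarithmic poles on $Z\setminus U$ inject into $H^n(U,\mb{C})=\mb{C}\Omega$. Therefore
\begin{equation}\label{eq:unique}
H^0(Z,K_Z+Y)=\mb{C}\Omega.
\end{equation}

Let $B\subset\mb{C}$ be a cofinite set over which $f:Z\to\mb{P}^1$ is smooth. Let $\mb{H}$ be the local system on $B$ of primitive classes in $H^{n-1}(Z_c,\mb{C})$, for a fixed ample class on $Z$. It is a polarized variation of Hodge structure defined over $\mb{Q}$. Let $\mc{F}\subset\mb{H}\otimes\mc{O}_B$ be the bundle of holomorphic $(n-1)$-forms on the fibres, with its Hodge norm $\|s\|^2=|\int_{Z_c}s\wedge\overline{s}|$. It has the section $\omega=\Omega/df$.

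Let $dA$ be Lebesgue measure. We call a holomorphic section $s$ of $\mc{F}$ {\em admissible} if
$$\int_B\|s\|^2(1+|c|)^{-\epsilon}\,dA(c)<\infty\qquad\text{for all }\epsilon>0.$$

\begin{lemma}\label{L:adm}
The admissible sections are the constant multiples of $\omega$. Moreover,
$$\int_{|c|\leq R}\|\omega\|^2\,dA(c)\asymp(\log R)^n\qquad(R\to\infty).$$
\end{lemma}
\begin{proof}
By Fubini's theorem, $\|s\|^2dA$ is a constant times the push-forward of the measure $|s\wedge df|^2$. So the last integral is a constant times the Haar volume of $\{x\in U:|f(x)|\leq R\}$. This set contains the region $|\log|x_i||\leq\eta\log R$ for a small $\eta>0$, which gives the lower bound.

Near a point of $Y$ there are coordinates in which $1/f$ is a unit times $z_1^{m_1}\cdots z_l^{m_l}$, with all $m_i\geq1$, and $z_1\cdots z_l\Omega$ is holomorphic. There $|f|\leq R$ forces $|z_i|\gg1/R$ for $i\leq l$. This gives the upper bound, and it follows that $\omega$ is admissible.

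Let $s$ be admissible. The form $s\wedge df$ is locally square integrable on $Z\setminus Y$, so it extends holomorphically there. In the coordinates above, taking $\epsilon$ small shows that $z_1\cdots z_l\,s\wedge df$ is square integrable, hence holomorphic. Now apply \eqref{eq:unique}.
\end{proof}

The irreducibility in the next lemma is also noted in \cite[Remark 3.4]{CCGGK}.

\begin{lemma}\label{L:V}
There is an irreducible sub-local system $\mb{V}\subset\mb{H}$ such that $\omega$ is a section of $\mb{V}\otimes\mc{O}_B$. Evaluation at $\omega$ identifies $\mb{V}^\vee$ with the local system spanned by the analytic continuations of $\pi_f(1/c)/c$.
\end{lemma}
\begin{proof}
By Deligne's semisimplicity theorem \cite[Proposition 1.13]{De2}, $\mb{H}$ is an orthogonal sum of complex subvariations of Hodge structure whose local systems are irreducible. The projections are flat, preserve $\mc{F}$, and do not increase norms. So every component of $\omega$ is admissible, hence a multiple of $\omega$. Thus $\omega$ lies in a single summand $\mb{V}$.

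Evaluation $\mb{V}^\vee\to\mc{O}_B$ is nonzero, so it is injective. It remains to see that its image contains
$$\frac{\pi_f(1/c)}{c}=\frac1{(2\pi i)^n}\int_{\mb{T}^n}\frac{\Omega}{c-f}.$$
The integrand is holomorphic on $Z\setminus Z_c$, with residue $\pm\omega$ along $Z_c$. The map $H^n(Z)\to H^n(U)$ vanishes because the weights are $n$ and $2n$. So $\mb{T}^n$ is rationally null-homologous in $Z$. It is therefore homologous in $Z\setminus Z_c$ to the tube over a rational cycle in $Z_c$, which can be taken locally constant in $c$. By the residue formula, the integral is a constant times the period of $\omega$ over this cycle.
\end{proof}

\begin{lemma}\label{L:block}
Let $n\geq2$. The monodromy of $\mb{H}$ around $\infty$ has at most one Jordan block of size $n$ with eigenvalue $1$.
\end{lemma}
\begin{proof}
We use the limit mixed Hodge structure on the generalized $1$-eigenspace $H$ in $H^{n-1}(Z_c)$; see \cite[Chapter 11]{PS}. Its weight filtration is the monodromy filtration centred at $n-1$. Hence the number of blocks of size $n$ is $\dim W_0H$, and $W_0H$ consists of invariant classes. The local invariant cycle theorem and strictness give $\dim W_0H\leq\dim W_0H^{n-1}(Y)$.

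Since $H^{n-1}(Z)$ is pure of positive weight, $W_0H^{n-1}(Y)$ injects into $W_0H^n_c(Z\setminus Y)$. This space is dual to $\operatorname{Gr}^W_{2n}H^n(Z\setminus Y)$, which is of type $(n,n)$. So its dimension is at most that of $F^nH^n(Z\setminus Y)=H^0(Z,K_Z+Y)$, which is $1$ by \eqref{eq:unique}.
\end{proof}

\section{Mahler Measure and Eisenstein Series}\label{S:Eis}
In this section and the next, $f$ is modular of weight $k$. We shrink $B$ so that it avoids the images of the cusps, the elliptic points, and the zeros and poles of $e$. Then $c^{-1}(B)\subset\uhp$ is a connected covering of $B$ with group $\Gamma/\pm1$.

\subsection{The Eisenstein Property}
The continuations of $u/c$ are the functions $\chi(\gamma)\lambda_\gamma^ku/c$. They span $\mc{P}_k\cdot u/c$, where $\mc{P}_k$ is the space of polynomials in $\tau$ of degree at most $k$. By Lemma \ref{L:V}, the monodromy of $\mb{V}^\vee$ is the action
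\begin{equation}\label{eq:action}
P(\tau)\longmapsto\chi(\gamma)\lambda_\gamma^kP(\gamma\tau)
\end{equation}
on $\mc{P}_k$. Moreover $\omega=(u/c)\operatorname{ev}_\tau$, where $\operatorname{ev}_\tau\in\mc{P}_k^\vee$ is evaluation at $\tau$.

\begin{theorem}\label{T:Eis}
We have $k=n-1$ and $S_{n+1}(\Gamma,\chi)=0$. Moreover,
$$e(\tau)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\overline{\chi(\gamma)}\,\lambda_\gamma^{-n-1}.$$
\end{theorem}
\begin{proof}
The space $\mc{P}_k^\vee$ has an $\SL_2(\mb{R})$-invariant Hermitian form, given by $(\operatorname{ev}_\tau,\operatorname{ev}_\sigma)=((\tau-\overline\sigma)/2i)^k$. As $\chi$ is unitary, this form is flat on $\mb{V}$. By Schur's lemma it is proportional to the polarization. Hence $\|\omega\|^2$ is a positive constant times $|u/c|^2(\Img\tau)^k$. By \eqref{eq:e},
\begin{equation}\label{eq:norm}
\|\omega\|^2dA(c)=C\,|e(\tau)|^2(\Img\tau)^k\,dA(\tau),\qquad C>0.
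\end{equation}
Near $\infty$ we have $e\to1$ and $\log|c|\sim2\pi\Img\tau$. So the integral of \eqref{eq:norm} over $|c|\leq R$ grows like $(\log R)^{k+1}$. Lemma \ref{L:adm} gives $k=n-1$.

Let $g$ be a holomorphic form of weight $k+2$ and character $\chi$ that vanishes at all cusps other than $\infty$. Then $g/e$ is a holomorphic function on $B$. The section $s=(g/e)\omega$ satisfies
$$\|s\|^2dA(c)=C\,|g(\tau)|^2(\Img\tau)^k\,dA(\tau),$$
so it is admissible. By Lemma \ref{L:adm}, $g$ is a constant multiple of $e$.

Since $e(\infty)=1$, there is no nonzero cusp form. The series in the statement converges because $k+2\geq3$. It equals $1$ at $\infty$ and vanishes at the other cusps \cite[Chapter 3]{Iw}. Hence it is $e$.
\end{proof}

\begin{corollary}\label{C:EK}
For large $\Img\tau$,
\begin{equation}\label{eq:EK}
m(f-c(\tau))=\log|\kappa|+\frac{2\pi\Img\tau}{n}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(\gamma)\sum_{l=1}^n\lambda_\gamma^{-l}\,\overline{\lambda}_\gamma^{\,l-n-1}.
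\end{equation}
The right side is harmonic on $\uhp$.
\end{corollary}
\begin{proof}
We use that $\chi=\pm1$, which is proved independently in Proposition \ref{P:arith} below. Integrate $d\mtd=-2\pi i\,e\,d\tau$ along a vertical line, using $\mtd+2\pi i\tau\to\log\kappa$ at $i\infty$. The identity coset contributes $2\pi\Img\tau$ to the real part, as in \eqref{eq:EK}.

The sum of $|\lambda_\gamma|^{-n-1}$ over the other cosets is $O((\Img\tau)^{-n})$, so we may integrate term by term. Put $\lambda=\lambda_\gamma$, and let $m\neq0$ be the coefficient of $\tau$ in $\lambda$. The real part of the corresponding primitive is $\chi(\gamma)$ times
$$\Re\frac{2\pi i}{nm\lambda^n}=-\frac{2\pi}{nm}\Img\lambda^{-n}=\frac{2\pi\Img\tau}{n}\sum_{l=1}^n\lambda^{-l}\,\overline\lambda^{\,l-n-1}.$$
Thus the right side of \eqref{eq:EK} is $\Re\mtd$ on all of $\uhp$. Now use \eqref{eq:mtd}.
\end{proof}

\subsection{Arithmeticity}
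\begin{proposition}\label{P:arith}
The character $\chi$ takes values in $\{\pm1\}$, and $(\tr\gamma)^2\in\mb{Z}$ for all $\gamma\in\Gamma$. In particular $\Gamma$ is arithmetic, and its elliptic points have order $2,3,4$ or $6$.
\end{proposition}
\begin{proof}
By \eqref{eq:action}, the monodromy of $\mb{V}$ at $\infty$ is one unipotent block of size $k+1=n$. For $\sigma\in\operatorname{Aut}(\mb{C})$, the same holds for the irreducible system $\sigma\mb{V}\subset\mb{H}$. Lemma \ref{L:block} forces $\sigma\mb{V}=\mb{V}$, so $\mb{V}$ is defined over $\mb{Q}$. Since the monodromy preserves integral cohomology, the operators \eqref{eq:action} have characteristic polynomials in $\mb{Z}[X]$.

Let $\gamma$ be hyperbolic, with real eigenvalues $\varepsilon^{\pm1}$. The eigenvalues of \eqref{eq:action} are $\chi(\gamma)\varepsilon^{k-2i}$ for $0\leq i\leq k$. Their sum is rational and $\sum_i\varepsilon^{k-2i}\neq0$. Hence $\chi(\gamma)=\pm1$, and $\varepsilon^{\pm1}$ are algebraic integers. The set $\{\varepsilon^{2i}:|i|\leq k\}$ of quotients of eigenvalues is Galois stable. If $\sigma(\varepsilon^2)=\varepsilon^{2i}$, then $\sigma(\varepsilon^{2k})=\varepsilon^{2ik}$ lies in this set, so $i=\pm1$. Therefore $(\tr\gamma)^2=\varepsilon^2+2+\varepsilon^{-2}$ is an integer.

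The claims are clear on $\Gamma_\infty$. For $\gamma\notin\Gamma_\infty$, the element $\gamma T^m$ is hyperbolic for all large $m$, so $\chi(\gamma)=\chi(\gamma T^m)=\pm1$. Also $(\tr\gamma T^m)^2$ is a polynomial in $m$ with integer values at all large integers. Hence its value at $m=0$ is an integer. Arithmeticity follows from Takeuchi's trace criterion \cite[Theorem 1]{Ta1}.
\end{proof}

This completes the proof of Theorem \ref{T:intro1}.

\section{The Classification}\label{S:class}
For $x\in X_\Gamma\setminus\{\infty\}$, let $r_x$ be the order of its stabilizer in $\Gamma/\pm1$, with $r_x=\infty$ at a cusp. Let $\nu_x$ be the order of $e$ at $x$, measured in a local parameter of $X_\Gamma$. Put
$$\delta_x=1-\frac1{r_x}-\nu_x,\qquad \mu=\frac{\operatorname{area}(\Gamma\backslash\uhp)}{2\pi}=-1+\sum_{x\neq\infty}\Big(1-\frac1{r_x}\Big).$$
The local exponents of $\mc{P}_k\cdot u/c$ at $c(x)$ are $-\delta_x+i/r_x$ for $0\leq i\leq k$. So the equivalence class of $\pi_f$ determines $k$, the numbers $r_x$ and $\delta_x$, and the configuration of special points up to an affine map. Conversely, $\Gamma$, $k$ and the $\delta_x$ determine the divisor of $e$. Hence they determine $e$ and the class of $\pi_f$.

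\begin{lemma}\label{L:delta}
We have $0\leq\delta_x\leq1-1/r_x$ and
\begin{equation}\label{eq:sum}
\sum_{x\neq\infty}\delta_x=1-\frac{k\mu}{2}.
\end{equation}
In particular $k\mu\leq2$. If $k$ is even and $x$ is elliptic, then $\delta_x\equiv k/(2r_x)$ modulo $\frac12\mb{Z}$, and modulo $\mb{Z}$ when $r_x=3$.
\end{lemma}
\begin{proof}
The form $e$ is holomorphic and vanishes at the cusps other than $\infty$, so $\nu_x\geq0$. Suppose that $\nu_x\geq1$ at a point of $\Gamma\backslash\uhp$, or that $\nu_x>1$ at a cusp. Then $e/(c-c(x))$ is a cusp form, contrary to Theorem \ref{T:Eis}. Since $r_x\nu_x\in\mb{Z}$ for finite $r_x$, we get $\delta_x\geq0$. The valence formula $\sum\nu_x=(k+2)\mu/2$ gives \eqref{eq:sum}.

Let $k$ be even and $x$ elliptic. Compare leading terms in the transformation law of $e$ under a generator of the stabilizer. Since $\chi=\pm1$, we obtain
$$\exp\Big(\frac{2\pi i}{r_x}\big(r_x\nu_x+\tfrac{k+2}{2}\big)\Big)=\pm1.$$
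The left side is an $r_x$-th root of unity, so the sign is $+$ when $r_x=3$. This is the stated congruence.
\end{proof}

\begin{theorem}\label{T:upper}
The periods of modular Laurent polynomials form finitely many equivalence classes. If $n\geq4$, the signature of $\Gamma$ and the numbers $\delta_x$ are as in a row of Table \ref{tab:list}. Each row contains at most one class, except that the row $(2,2,2,\infty)$ contains at most four.
\end{theorem}
\begin{proof}
The formula for $\mu$ gives $\mu\geq1/6$. So $k\leq12$ and $\mu\leq2$. There are finitely many conjugacy classes of arithmetic Fuchsian groups of bounded covolume \cite[Theorem 8.2]{Bor}. Each has finitely many cusps and finitely many quadratic characters. By Theorem \ref{T:Eis}, these data and $k$ determine $e$. This proves finiteness.

Let $k\geq3$ be odd, so that $\mu\leq2/3$. The stabilizer in $\Gamma$ of an elliptic point has a generator $\gamma$ with $\gamma^{r_x}=-1$. As $\chi(-1)=-1$, the order $r_x$ is odd, so $r_x=3$. The signature is then $(3,3,\infty)$ or $(3,\infty,\infty)$. In the first case $\sum\nu_x=(k+2)/6$ would lie in $\frac13\mb{Z}$, which is impossible. In the second case $\mu=2/3$, so $k=3$ and all $\delta_x=0$.

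Let $k\geq4$ be even, so that $\mu\leq1/2$. The possible signatures are
\begin{gather*}
(2,3,\infty),\ (2,4,\infty),\ (2,6,\infty),\ (3,3,\infty),\ (3,4,\infty)\qquad\big(\mu=\tfrac16,\tfrac14,\tfrac13,\tfrac13,\tfrac5{12}\big),\\
(3,6,\infty),\ (2,\infty,\infty),\ (4,4,\infty),\ (2,2,2,\infty)\qquad\big(\mu=\tfrac12\big).
\end{gather*}
We apply Lemma \ref{L:delta} for each $k$.
\begin{itemize}
\item[$k=4$.] A point of order $3$ has $\delta=2/3$, which forces $\mu=1/6$. For $(2,4,\infty)$ both $\delta$'s lie in $\{0,1/2\}$ and their sum is $1/2$, giving two cases. For $(2,6,\infty)$ we get $(0,1/3)$. If $\mu=1/2$, all $\delta_x$ vanish.
\item[$k=6$.] Here $\mu\leq1/3$. The first four signatures give $(1/2,0)$, $(0,1/4)$, $(0,0)$ and $(0,0)$.
\item[$k=8$.] Here $\mu\leq1/4$. The first two signatures give $(0,1/3)$ and $(0,0)$.
\item[$k=10$.] The signature is $(2,3,\infty)$. The point of order $3$ has $\delta=2/3$, while the sum \eqref{eq:sum} is $1/6$. This is impossible.
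\item[$k=12$.] The signature is $(2,3,\infty)$ and both $\delta$'s vanish.
\end{itemize}

A triangle group with a marked cusp is determined up to conjugacy by its signature. A group of signature $(2,2,2,\infty)$ is the extension of a once-punctured torus group by the elliptic involution. By \cite[Theorem 4.1]{Ta2}, there are four $\GL_2(\mb{R})$-conjugacy classes of arithmetic once-punctured torus groups. In Section \ref{ss:list} we exhibit the four corresponding configurations of elliptic points. Each is stable under complex conjugation, so orientation creates no further classes.
\end{proof}

\begin{table}[t]
\caption{\label{tab:list} The modular Laurent polynomials in $n\geq4$ variables}
\renewcommand{\arraystretch}{1.25}
$\begin{array}{|c|c|c|c|c|}\hline
n&\text{signature}&(\delta_x)&f&\pi_f(t)\\ \hline\hline
4&(3,\infty,\infty)&(0,0)&\langle1,1,1\rangle&\mc{A}^3\\ \hline\hline
5&(2,3,\infty)&(0,\frac23)&g_1\star g_1&u_1^2\\ \hline
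5&(2,4,\infty)&(0,\frac12)&g_2\star g_2&u_2^2\\ \hline
5&(2,4,\infty)&(\frac12,0)&G_2\star64&u_2^2\,(1-256t)^{-1/2}\\ \hline
5&(2,6,\infty)&(0,\frac13)&g_3\star g_3&u_3^2\\ \hline
5&(2,\infty,\infty)&(0,0)&g_4\star g_4&u_4^2\\ \hline
5&(4,4,\infty)&(0,0)&z+(G_2-64)/z&\Psi_{G_2-64}(t^2)\\ \hline
5&(2,2,2,\infty)&(0,0,0)&g_d\star g_d\ \ (d=5,6,8,9)&u_d^2\\ \hline\hline
7&(2,3,\infty)&(\frac12,0)&a(z)\,G_3&\Theta^2\\ \hline
7&(3,3,\infty)&(0,0)&z+G_3/z&\Theta(t^2)^2\\ \hline
7&(2,4,\infty)&(0,\frac14)&G_2\star g_2&u_2^3\\ \hline
7&(2,6,\infty)&(0,0)&\langle a(x_1),a(x_2),a(x_3)\rangle&u_3^3\\ \hline\hline
9&(2,3,\infty)&(0,\frac13)&G_1\star G_1&u_1^4\\ \hline
9&(2,4,\infty)&(0,0)&G_2\star G_2&u_2^4\\ \hline\hline
13&(2,3,\infty)&(0,0)&G_3\star G_3&\Theta^4\\ \hline
\end{array}$
\end{table}

\section{The 18 Families}\label{S:families}
This section explains the last two columns of Table \ref{tab:list}. In the table, $z$ denotes a new variable.

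\subsection{Three Product Formulas}
For a Laurent polynomial $g$ put
$$\Psi_g(t)=\sum_{m\geq0}\binom{2m}{m}\ct(g^m)t^m,\qquad \Phi_g(t)=\sum_{m\geq0}\binom{4m}{2m}\binom{2m}{m}\ct(g^m)t^m.$$
If $z$ is a new variable, then
\begin{equation}\label{eq:easy}
\pi_{a(z)g}=\Psi_g,\qquad\Psi_{a(z)^2g}=\Phi_g,\qquad\pi_{z+g/z}(t)=\Psi_g(t^2).
\end{equation}
Given $g$ and $h$, write them in disjoint sets of variables, even when $g=h$. With a new variable $w$, define
$$g\star h=a(w)\,g+b(w)\,h.$$

\begin{lemma}\label{L:star}
We have $\pi_{g\star h}=\Psi_g\Psi_h$.
\end{lemma}
\begin{proof}
For $w=e^{2i\phi}$ we have $a=4\cos^2\phi$ and $b=4\sin^2\phi$. The beta integral shows that $\ct(a^ib^j)$ is the super Catalan number \cite{Ge}:
\begin{equation}\label{eq:catalan}
\ct(a^ib^j)=\frac{(2i)!\,(2j)!}{i!\,j!\,(i+j)!}.
\end{equation}
Hence $\binom{i+j}{i}\ct(a^ib^j)=\binom{2i}{i}\binom{2j}{j}$. Now expand $(g\star h)^m$ by the binomial theorem.
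\end{proof}

Suppose that $r=p\tilde p$ is a product of two Laurent polynomials. Let $p',\tilde p'$ be their copies in a second set of variables. With new variables $v,w$, define
$$r^\diamond=\big(a(w)\,p+b(w)\,v\,p'\big)\big(a(w)\,\tilde p+b(w)\,v^{-1}\tilde p'\big).$$

\begin{lemma}\label{L:diamond}
We have $\Psi_{r^\diamond}=\Phi_r^2$.
\end{lemma}
\begin{proof}
Let $h=zp+z^{-1}\tilde p$. Then $\pi_h(t)=\Psi_r(t^2)$ and $\Psi_h(t)=\Phi_r(t^2)$. In $h\star h$, replace the second copy $z'$ of $z$ by $zv$. This does not change constant terms. The result is $zP+z^{-1}\tilde P$, where $P$ and $\tilde P$ are the two factors of $r^\diamond$. By Lemma \ref{L:star}, $\Psi_{r^\diamond}(t^2)=\pi_{h\star h}(t)=\Phi_r(t^2)^2$.
\end{proof}

The third formula multiplies three series. Put $\mc{A}(t)=\sum_m\frac{(3m)!}{m!^3}t^m$. Given $\rho_1,\rho_2,\rho_3$ and four new variables $x,y,z,v$, define
\begin{align*}
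\xi_1&=(1+z)\rho_1,& p_1&=\xi_1+\xi_2+v,& s_1&=27\xi_1(\xi_2+v),\\
\xi_2&=(1+z^{-1})\rho_2,& p_2&=1+\rho_3v^{-1},& s_2&=27\rho_3(1+\xi_2v^{-1}),
\end{align*}
and
$$\langle\rho_1,\rho_2,\rho_3\rangle=\frac{(1+p_1x+p_2y)^3}{xy}-s_1x-s_2y.$$

\begin{lemma}\label{L:triple}
The period of $\langle\rho_1,\rho_2,\rho_3\rangle$ in the variables $x,y,z,v$ is
$$\mc{A}(\rho_1t)\,\mc{A}(\rho_2t)\,\mc{A}(\rho_3t).$$
\end{lemma}
\begin{proof}
The constant term in $x,y$ of the $N$-th power is
$$\sum_{m+i+j=N}\frac{N!}{m!\,i!\,j!}\cdot\frac{(3m)!}{(m-i)!\,(m-j)!\,N!}\,p_1^{m-i}(-s_1)^i\,p_2^{m-j}(-s_2)^j.$$
The numerical coefficient equals $\frac{(3m)!}{m!^3}\binom mi\binom mj$. So the period is
\begin{equation}\label{eq:cubic}
\ct_{z,v}\,\mc{A}\big(t(p_1-s_1t)(p_2-s_2t)\big).
\end{equation}

We have $\mc{A}(t)={}_2F_1(\frac13,\frac23;1;27t)$. Bailey's factorization of Appell's function $F_4$ \cite[\S9.6]{Ba} gives
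$$\mc{A}(X)\mc{A}(Y)=\sum_{m\geq0}\frac{(3m)!}{m!^3}\sum_{i+j=m}\binom mi^2\big(X(1-27Y)\big)^i\big(Y(1-27X)\big)^j.$$
Therefore, for any factorizations $X(1-27Y)=P_1P_2$ and $Y(1-27X)=Q_1Q_2$,
\begin{equation}\label{eq:bailey}
\mc{A}(X)\mc{A}(Y)=\ct_z\,\mc{A}\big((P_1+zQ_1)(P_2+z^{-1}Q_2)\big).
\end{equation}

First take $X=\rho_1t$, $Y=\rho_2t$ and $P_1=Q_1=1$. We obtain $\mc{A}(\rho_1t)\mc{A}(\rho_2t)=\ct_z\mc{A}(R)$, where
$$R=t(\xi_1+\xi_2-27\xi_1\xi_2t),\qquad 1-27R=(1-27\xi_1t)(1-27\xi_2t).$$
Next apply \eqref{eq:bailey} in the variable $v$ to $X=R$ and $Y=\rho_3t$, with
\begin{align*}
P_1&=\xi_1+\xi_2-27\xi_1\xi_2t,&Q_1&=1-27\xi_1t,\\
P_2&=t(1-27\rho_3t),&Q_2&=\rho_3t(1-27\xi_2t).
\end{align*}
Then $P_1+vQ_1=p_1-s_1t$ and $P_2+v^{-1}Q_2=t(p_2-s_2t)$. So the triple product equals \eqref{eq:cubic}.
\end{proof}

\subsection{The Building Blocks}
Let $r_1=a(x)^3b(x)$ and $r_2=a(x)$. We use the following polynomials in two variables:
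\begin{align*}
g_1&=a(y)^2r_1,& g_5&=(1+x)(1+y)(1+x+y)/(xy),\\
g_2&=a(y)^2r_2,& g_6&=(1+x)(1+y)(x+y)/(xy),\\
g_3&=b(x)b(y)b(xy),& g_8&=x+x^{-1}+y+y^{-1},\\
g_4&=a(x)a(y),& g_9&=x+y+(xy)^{-1}.
\end{align*}
Put $u_d=\Psi_{g_d}$. Dyson's identity \cite{Gd} gives $\pi_{g_3}=\mc{A}$. Together with \eqref{eq:catalan}, this shows that the coefficients of $u_1,u_2,u_3,u_4$ are
$$\frac{(6m)!}{(3m)!\,m!^3},\qquad\frac{(4m)!}{m!^4},\qquad\frac{(2m)!\,(3m)!}{m!^5},\qquad\binom{2m}{m}^3.$$
Also $u_8(t)=u_2(t^2)$ and $u_9(t)=u_1(t^3)$.

The series $u_1,\dots,u_6$ are the periods of the families $V_2,V_4,V_6,V_8,V_{10},V_{12a}$ of \cite{Fei}. We need the following known parametrizations; see \cite[Tables 1 and 2]{Fei}, \cite{Go} and \cite{BB}.
\begin{itemize}
\item We have $u_1(1/j)^2=E_4$. Equivalently, ${}_2F_1(\frac1{12},\frac5{12};1;1728/j)^4=E_4$.
\item For $2\leq d\leq6$ there is a Hauptmodul $c_d$ of $\Gamma_0^+(d)$ such that $u_d(1/c_d)$ is a modular form of weight $2$ with a quadratic character. Here $\Gamma_0^+(d)$ is the extension of $\Gamma_0(d)$ by all Atkin-Lehner involutions. The signatures are $(2,4,\infty)$, $(2,6,\infty)$, $(2,\infty,\infty)$ for $d=2,3,4$, and $(2,2,2,\infty)$ for $d=5,6$. The function $c_2$ equals $256$ at the point of order $2$ and $0$ at the point of order $4$.
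\item For the Hauptmodul $c=27+\eta(\tau)^{12}/\eta(3\tau)^{12}$ of $\Gamma_0(3)$, the series $\mc{A}(1/c)$ is the weight $1$ form $\sum_{l,m\in\mb{Z}}q^{l^2+lm+m^2}$.
\end{itemize}

One more block is needed. Put $r_3=27-g_3$ and $\Theta=\Phi_{r_3}$. This is a Hadamard product of the kind tabulated by Almkvist and Zudilin \cite{AZ}. We verify the required identity directly.

\begin{lemma}\label{L:E6}
We have $\Theta(t)={}_2F_1(\frac1{12},\frac7{12};1;1728t)^3$. Consequently
$$\Theta\big(1/(1728-j)\big)^2=E_6.$$
\end{lemma}
\begin{proof}
Put $\theta=D_z$ and $X=z/(1-z)$, so that $D_zX=X+X^2$. The function $y={}_2F_1(\frac1{12},\frac7{12};1;z)$ satisfies $\theta^2y=X(\frac23\theta+\frac7{144})y$. Define
$$L_2=(\theta-\tfrac23X)\theta-\tfrac7{48}X,\quad L_3=(\theta-\tfrac43X)L_2-\tfrac7{36}X\theta,\quad L_4=(\theta-2X)L_3-\tfrac7{48}XL_2.$$
Then $L_2y^3=6y(\theta y)^2$, $L_3y^3=6(\theta y)^3$ and $L_4y^3=0$. Expanding gives
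$$L_4=\theta^4-X\big(4\theta^3+\tfrac{227}{72}\theta^2+\tfrac{83}{72}\theta+\tfrac7{48}\big)+X^2\big(\tfrac{20}9\theta^2+\tfrac{115}{72}\theta+\tfrac{203}{768}\big).$$
Hence $(1-z)^2L_4$ equals
$$\theta^4-z(\theta+\tfrac14)(\theta+\tfrac34)(2\theta^2+2\theta+\tfrac79)+z^2(\theta+\tfrac14)(\theta+\tfrac34)(\theta+\tfrac54)(\theta+\tfrac74).$$
It follows that $y^3=\sum_m\frac{(1/4)_m(3/4)_m}{m!^2}\beta_mz^m$, where $\beta_0=1$ and
$$(m+1)^2\beta_{m+1}=(2m^2+2m+\tfrac79)\beta_m-m^2\beta_{m-1}.$$
This is the recurrence for the coefficients of
$$(1-z)^{-2/3}{}_2F_1(\tfrac13,\tfrac13;1;z)=\frac1{1-z}\,{}_2F_1\Big(\tfrac13,\tfrac23;1;\frac z{z-1}\Big).$$
Since $\pi_{g_3}=\mc{A}$, the right side is the period of $1-g_3/27$. So $27^m\beta_m=\ct(r_3^m)$. Substituting $z=64\cdot27t$ gives the first claim.

The second claim follows from the formula for $E_4$ by Pfaff's transformation, since $1-1728/j=E_6^2/E_4^3$.
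\end{proof}

Finally, put $G_i=r_i^\diamond$ for $i=1,2,3$. For $r_1$ and $r_2$ we use $p=(1+x)^3(1-x)$ and $p=1+x$ respectively, with $\tilde p(x)=p(x^{-1})$. For $r_3$ we use $p=1$ and $\tilde p=r_3$. The polynomials $G_1,G_2,G_3$ have $4,4,6$ variables. By Lemma \ref{L:diamond} and \eqref{eq:easy},
\begin{equation}\label{eq:G}
\Psi_{G_1}=u_1^2,\qquad\Psi_{G_2}=u_2^2,\qquad\Psi_{G_3}=\Theta^2.
\end{equation}

\subsection{The List}\label{ss:list}
\begin{theorem}\label{T:exist}
Each polynomial in Table \ref{tab:list} is convenient in $n$ variables and modular of weight $n-1$, with the stated invariants. The $18$ periods are pairwise inequivalent.
\end{theorem}
\begin{proof}
The last column follows from Lemmas \ref{L:star} and \ref{L:triple}, together with \eqref{eq:easy}, \eqref{eq:G} and $\Psi_{64}=(1-256t)^{-1/2}$.

The parametrizations above and Lemma \ref{L:E6} show that fourteen of these periods are modular of weight $n-1$. For $G_2\star64$ we also use that $\sqrt{1-256/c_2}$ is single-valued on $\uhp$, since $0$ and $256$ are elliptic values of even order.

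The remaining four come from a base change. Suppose that $f$ is modular for $(\Gamma,c)$, that $c=0$ is an elliptic point of order divisible by $d$, and that $\pi_{f'}(t)=\pi_f(t^d)$. Then $c^{1/d}$ is single-valued and generates the function field of a subgroup of index $d$. After replacing $\tau$ by $d\tau$, we see that $f'$ is modular of the same weight. We apply this as follows:
$$\begin{array}{c|c|c|c|c}
f'&f&c&d&\text{new signature}\\ \hline
g_8\star g_8&g_2\star g_2&c_2&2&(2,2,2,\infty)\\
g_9\star g_9&g_1\star g_1&j&3&(2,2,2,\infty)\\
z+(G_2-64)/z&(G_2\star64)-256&c_2-256&2&(4,4,\infty)\\
z+G_3/z&a(z)G_3&1728-j&2&(3,3,\infty)
\end{array}$$
In the third line, note that $(G_2\star64)-256=a(w)(G_2-64)$.

Each polynomial in the table has $n$ variables. By Theorem \ref{T:Eis}, its convenient part also has $n$ variables. So it is convenient.

The numbers $\delta_x$ are forced by Theorem \ref{T:upper}, except in the two rows with $n=5$ and signature $(2,4,\infty)$. These two periods differ by the factor $(1-256t)^{-1/2}$, which raises $\delta$ at the point of order $2$ by $1/2$. This identifies both rows.

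For $d=5,6,8,9$, the finite singular values of $c$ are
$$\{0,\ 22\pm10\sqrt5\},\qquad\{-4,0,32\},\qquad\{0,\pm16\},\qquad\{c:c^3=1728\}.$$
The first two triples are read off from the equations of $V_{10}$ and $V_{12a}$ in \cite{Fei}. The four triples are pairwise affinely inequivalent, and each is stable under complex conjugation. Hence all $18$ periods are inequivalent.
\end{proof}

Theorems \ref{T:upper} and \ref{T:exist}, with the examples of \cite{Vi} for $n=2$ and of \cite{Fei} for $n=3$, prove Theorem \ref{T:intro2}.

\section{Relating to $L$-functions}\label{S:Lfun}
We now make the families of level one explicit. Put
\begin{gather*}
F_3=g_1\star432,\qquad F_5=g_1\star g_1,\qquad F_9=G_1\star G_1,\\
F_7=1728-a(z)G_3,\qquad F_{13}=1728-G_3\star G_3.
\end{gather*}
For instance,
$$F_5=a(x_1)\,a(x_2)^2a(x_3)^3b(x_3)+b(x_1)\,a(x_4)^2a(x_5)^3b(x_5).$$
Let $H_n(\tau)$ be the right side of the formula in Theorem \ref{T:intro3}.

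\begin{proposition}\label{P:levelone}
Let $\tau$ lie in the closed standard fundamental domain of $\SL_2(\mb{Z})$. Then $m(F_n-j(\tau))=H_n(\tau)$ for $n=3,5,9$. The same holds for $n=7,13$ if $|j(\tau)-1728|\geq1728$.
\end{proposition}
\begin{proof}
By Lemma \ref{L:star}, $\pi_{F_3}(1/j)=E_4^2/E_6$. With Theorem \ref{T:exist}, this shows that all five polynomials are modular for $\SL_2(\mb{Z})$, with $c=j$ and trivial character. So $e=E_{n+1}$. Corollary \ref{C:EK} gives the formula for large $\Img\tau$, after passing from primitive vectors to all nonzero vectors.

The function $j$ maps $\{\tau:|\tau-m|>1\text{ for all }m\in\mb{Z}\}/\mb{Z}$ biholomorphically onto $\mb{C}\setminus[0,1728]$. So $H_n$ is a harmonic function of $c=j$ there. The function $m(F_n-c)$ is harmonic outside $F_n(\mb{T}^n)$, and it is continuous on $\mb{C}$ by \cite{Boy}. It therefore suffices to locate $F_n(\mb{T}^n)$.

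On the unit torus, $r_1$ and $g_3$ take values in $[0,27]$, and so does $r_3$. Hence $g_1$ takes values in $[0,432]$. Since $a+b=4$, the same is true of $G_1=|ap+bvp'|^2$, and $|G_3|\leq432$. It follows that $F_3,F_5,F_9$ take values in $[0,1728]$, and that $|F_n-1728|\leq1728$ for $n=7,13$.
\end{proof}

Let $K$ be an imaginary quadratic field of class number one, with discriminant $D$ and $w$ roots of unity. Write $\mc{O}_K=\mb{Z}+\mb{Z}\tau_K$ with $\tau_K$ in the fundamental domain. For $i\geq1$ put
$$h_{2i+1}=\frac1w\sum_{\lambda\in\mc{O}_K}\lambda^{2i}q^{|\lambda|^2}.$$
This series is zero unless $w\mid2i$. In that case it is a CM newform of weight $2i+1$ and level $|D|$ \cite[Chapter 12]{Iw}.

\begin{theorem}\label{T:Lvalues}
Let $n\in\{3,5,7,9,13\}$ and $s=(n+1)/2$. If $n=7$ or $13$, assume that $D\neq-4$. Then
$$m(F_n-j(\tau_K))=\frac{\pi w\sqrt{|D|}}{2n\,\zeta(n+1)}\Big(\zeta_K(s)+2\sum_{i=1}^{s-1}L(h_{2i+1},s+i)\Big).$$
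\end{theorem}
\begin{proof}
For $D\neq-4$ we have $j(\tau_K)\leq0$ or $j(\tau_K)=8000$. So Proposition \ref{P:levelone} applies, with $\Img\tau_K=\sqrt{|D|}/2$.

The terms of $H_n$ with $l=s$ sum to $w\zeta_K(s)$. For $1\leq i\leq s-1$, those with $l=s-i$ sum to
$$\sum_{\lambda\neq0}\lambda^{2i}|\lambda|^{-2(s+i)}=wL(h_{2i+1},s+i).$$
The terms with $l=s+i$ have the same sum, since $\mc{O}_K$ is stable under conjugation.
\end{proof}

This completes the proof of Theorem \ref{T:intro3}.

\begin{example}
Take $n=5$ and $D=-3,-4,-163$. Using $L(\chi_{-3},3)=4\pi^3/(81\sqrt3)$ and $L(\chi_{-4},3)=\pi^3/32$, we get
\begin{align*}
m(F_5)&=\frac{28\,\zeta(3)}{\pi^2},\\
m(F_5-1728)&=\frac{189\,\zeta(3)}{8\pi^2}+\frac{1512}{\pi^5}\,L\big(\eta(\tau)^4\eta(2\tau)^2\eta(4\tau)^4,\,5\big),\\
m(F_5+640320^3)&=\frac{189\sqrt{163}}{\pi^5}\big(\zeta_K(3)+2L(h_3,4)+2L(h_5,5)\big).
\end{align*}
Take $n=9$ and $D=-3$, so that $h_7=q-27q^3+64q^4-\cdots$. Using $L(\chi_{-3},5)=4\pi^5/(729\sqrt3)$, we get
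$$m(F_9)=\frac{1540\,\zeta(5)}{9\pi^4}+\frac{62370\sqrt3}{\pi^9}\,L(h_7,8).$$
\end{example}

\end{document}
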